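# Can the chemical potential of a two-dimensional dipolar fluid be approximated with a guaranteed error? Rigorous analytical bounds for dipolar excitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of a dipolar exciton fluid is inferred from its chemical potential, so any error in the equation of state passes into the density. Existing analytical equations of state for the correlated fluid carry no error bound. Here we derive explicit upper and lower bounds on the chemical potential of two-dimensional dipolar bosons. They hold in the thermodynamic limit at every density and temperature, with no assumption about the phase. In dipolar units, and for all densities $n\ge0.04$, the ground-state chemical potential lies between $5/3$ and $5\pi/4$ times $n+2\pi n^{3/2}$. A single formula thus runs from the quantum gas through the liquid to the crystal with a proven error below 41%, and it fixes the density within a factor of two. The thermal corrections are explicit. The same inequalities turn published ground-state energies into finite-temperature windows, with half-widths of 3–14% at the state points we examine. A recently proposed three-regime formula falls below these windows, by up to a factor of two.

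## I. Introduction

Aligned dipolar bosons in a plane are the standard model of indirect excitons in gallium arsenide (GaAs) and transition metal dichalcogenide (TMD) heterostructures. At experimental densities their kinetic and interaction energies are comparable, and there is no small parameter. This is a practical obstacle, because the density is usually extracted from the luminescence blueshift through the chemical potential $\mu(n,T)$.

Laikhtman and Rapaport [1] estimated the interaction energy separately for a classical gas, a quantum gas and a liquid. Mazuz-Harpaz, Zimmerman, Gazit and Rapaport [2] recently assembled these estimates into an analytical formula for $\mu$. They tested it against quantum Monte Carlo data for 32 particles on two isotherms, and found deviations of up to 17% and 30% in the interaction energy. Their formula requires a rule for switching between regimes, and its error in the thermodynamic limit is unknown.

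Other results are numerical or asymptotic. The ground-state energy is known from diffusion Monte Carlo (DMC) [3] and from integral equations [4], and the harmonic expansion describes the dense crystal [5]. Rigorous expansions exist for the dilute limit [6], but they do not give numerical error bars at excitonic densities. The recent proof of universal optimality of the triangular lattice [7] gives the classical lattice energy as a lower bound. That bound omits the zero-point energy, which is about half or more of the total at these densities.

In this work we bound $\mu(n,T)$ from both sides in closed form. First, scaling and concavity reduce the problem to the ground state and the ideal gas. Second, we bound the ground-state energy from above with an exactly solvable trial state. Third, we bound it from below, with a zero-point contribution, by closing a sum rule into a differential inequality.

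Several ingredients are borrowed. The scaling is the one behind the dipolar virial theorem [8]. The third-moment sum rule and its use to constrain the structure factor go back to Puff and Mihara [9], and its interaction term for dipoles appears in Ref. [10]. Mermin and Kugler obtained energy bounds for Coulomb systems from structure-factor inequalities [11]. Discarding the short-range part of a potential is an Onsager-type argument, which Totsuji combined with Mermin's inequality for classical plasmas [12]. The trial state is the modulus of a filled Landau level [13]. To our knowledge, the resulting bounds for the dipolar fluid are new.

Section II sets up the model, and Section III derives the bounds. Section IV evaluates them, compares them with Ref. [2] and applies them to density calibration. Section V concludes. No simulations were performed: all numbers are evaluations of the displayed formulas.

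## II. Model and exact scaling

We consider $N$ bosons of mass $m$ with the pair potential $D/r^3$. In the units $r_0=mD/\hbar^2$ and $E_0=D/r_0^3$, with $k_B=1$,

$$H=\hat K+\hat W,\qquad \hat K=-\tfrac12\sum_i\nabla_i^2,\qquad \hat W=\sum_{i<j}|\mathbf r_i-\mathbf r_j|^{-3}.\tag{1}$$

Let $f(n,T)$ be the free energy per particle in the thermodynamic limit, and let $\mu=\partial(nf)/\partial n$. We use the standard facts [14] that this limit exists, that it is independent of the shape of the container, that $nf$ is convex in $n$, and that the canonical and grand-canonical descriptions are equivalent. For the ideal Bose gas we write $f_0$ and $\mu_{BE}=T\ln(1-e^{-2\pi n/T})$.

At unit density, and for $A>0$ and $B,\Theta\ge0$, define

$$\varphi(A,B,\Theta)=\lim_{N\to\infty}\frac1N\inf_\Gamma\Big\{\mathrm{Tr}\,\Gamma(A\hat K+B\hat W)+\Theta\,\mathrm{Tr}\,\Gamma\ln\Gamma\Big\},$$

where $\Gamma$ runs over bosonic density matrices. As an infimum of linear functions, $\varphi$ is concave and homogeneous of degree one. It is therefore superadditive: $\varphi(X+Y)\ge\varphi(X)+\varphi(Y)$. It is also nondecreasing in $B$.

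Rescaling lengths gives $f=\varphi(n,n^{3/2},T)$. In particular, the ground-state energy per particle is

$$f(n,0)=n\,\varepsilon(\gamma),\qquad \gamma=\sqrt n,\qquad\varepsilon(\gamma)=\varphi(1,\gamma,0).$$

Now write $nf=\varphi(P)$ with $P=(n^2,n^{5/2},nT)$, and let $P'=dP/dn$. Concave functions are locally Lipschitz, so the one-sided derivatives of $nf$ equal those of $h\mapsto\varphi(P+hP')$ at $h=0$. The first function is convex and the second is concave. The left and right derivatives must therefore agree, so $\mu$ is well defined, and for $h>0$

$$\frac{\varphi(P+hP')-\varphi(P)}{h}\le\mu\le\frac{\varphi(P)-\varphi(P-hP')}{h}.$$

On the left we use superadditivity. On the right we take $h=n/a$ with any $a\ge5/2$, which keeps the arguments admissible. This gives

$$\varphi\big(2n,\tfrac52n^{3/2},T\big)\le\mu\le af-\varphi\big((a-2)n,\,(a-\tfrac52)n^{3/2},\,(a-1)T\big).\tag{2}$$

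The chemical potential is thus bounded by free energies of the same fluid at shifted parameters. No approximate energy has to be differentiated.

## III. Analytical bounds

We prove three statements.

**Ground state.** For every $\gamma>0$,

$$\varepsilon_-(\gamma)\le\varepsilon(\gamma)\le\varepsilon_+(\gamma)=\frac\pi2+\pi^2\gamma,\tag{3}$$

where $\varepsilon_-$ is the positive root of

$$\varepsilon_--\ell\ln\Big(1+\frac{\varepsilon_-}{\ell}\Big)=\frac{4\pi}3\gamma,\qquad \ell=\frac{20}{11\pi}.\tag{4}$$

**Degenerate fluid.** Let $n>0$ and $T\ge0$. Take any numbers $0<\varepsilon_1\le\varepsilon(5\gamma/4)$ and $\varepsilon_2\ge\varepsilon(\gamma)$. Then

$$2n\varepsilon_1-T\sqrt{\frac{\pi\varepsilon_1}3}\;\le\;\mu\;\le\;\frac52n\varepsilon_2+\frac{3\pi T^2}{8n}.\tag{5}$$

The upper bound always holds. The lower bound holds whenever it is positive.

**Thermal gas.** For all $n,T>0$,

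$$\mu_{BE}\le\mu\le\mu_{BE}+\tfrac52\Delta+\sqrt{2T\Delta},\qquad\Delta=\pi n+2\pi n\sqrt{T+\pi n}.\tag{6}$$

We begin with Eq. (5). The pressure of the ideal gas never exceeds $\pi T^2/12$, its value at zero chemical potential. Evaluating the Legendre transform at that point gives $nf_0\ge-\pi T^2/12$, and hence

$$\varphi(A,B,\Theta)\ge-\frac{\pi\Theta^2}{12A}.\tag{7}$$

The upper bound in Eq. (5) follows from Eq. (2) with $a=5/2$, together with $f(n,T)\le f(n,0)$ and Eq. (7).

For the lower bound, we split the first two arguments on the left of Eq. (2) into fractions $1-\eta$ and $\eta$, and assign the whole temperature to the second part. Superadditivity and Eq. (7) give

$$\mu\ge2n(1-\eta)\varepsilon_1-\frac{\pi T^2}{24n\eta},\qquad0<\eta<1.$$

At $\eta=(T/n)\sqrt{\pi/48\varepsilon_1}$ the right side equals $2n\varepsilon_1(1-2\eta)$, which is the lower bound in Eq. (5). If it is positive, then $\eta<1/2$ and this choice is allowed. At $T=0$ no splitting is needed.

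Equation (6) and the upper bound in Eq. (3) are proved in Appendix A.

We turn to the lower bound in Eq. (3). The interaction energy can approach its classical minimum only if density fluctuations are suppressed. A sum rule shows that suppressing them requires a large energy. Together, these two facts constrain the energy in terms of itself.

We first soften the potential:

$$v(r)=\frac2{\sqrt\pi}\int_0^\Lambda t^{1/2}e^{-tr^2}dt\le r^{-3}.\tag{8}$$

Consider the ground state of $N$ bosons with pair potential $\gamma v$ on a square torus of area $L^2=N$, with all periodic images included. Let $K$ and $V$ be its kinetic and interaction energies per particle. The functions $K+V$ are concave in $\gamma$ and locally bounded, so along a subsequence they converge to a concave function $\varepsilon_\Lambda(\gamma)$.

We have $\varepsilon_\Lambda\le\varepsilon$. Indeed, a hard-wall box surrounded by a corridor of width $L^{3/4}$ provides a trial state on the torus, and its images contribute only $O(N^2L^{-9/4})=o(N)$.

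Define the Gaussian pair sum $G(t)=N^{-1}\langle\sum_{i\ne j}e^{-tr_{ij}^2}\rangle\ge0$. Equation (8) and Poisson summation give

$$\frac V\gamma=\frac1{\sqrt\pi}\int_0^\Lambda t^{1/2}G(t)\,dt,\qquad G(t)=\frac\pi t-1+\langle S\rangle_t+o(1).\tag{9}$$

Here $S(\mathbf k)$ is the static structure factor, and

$$\langle S\rangle_t=\frac{\pi}{tL^2}\sum_{\mathbf k\ne0}e^{-k^2/4t}S(\mathbf k).$$

Appendix B shows that, for any $y>0$ with $y\ge\limsup\,(3K+\frac{33}8V)$,

$$\liminf_{N\to\infty}\langle S\rangle_t\ge s(y/t),\qquad s(b)=\int_0^\infty e^{-x}\sqrt{\frac x{x+b}}\,dx.\tag{10}$$

In other words, the Gaussian average of $S$ is at least that of the Bogoliubov form $k/\sqrt{k^2+4y}$, at any coupling.

Fix $\alpha\le\Lambda$. In Eq. (9) we use $G\ge0$ for $t>\alpha$ and Eq. (10) for $t<\alpha$. Fatou's lemma gives

$$\liminf_{N\to\infty}\frac V\gamma\ge M(y,\alpha)=\frac1{\sqrt\pi}\int_0^\alpha t^{1/2}\Big[\frac\pi t-1+s(y/t)\Big]dt.\tag{11}$$

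Appendix C shows that for every $y>0$ there is an $\alpha(y)$ with

$$M\big(y,\alpha(y)\big)\ge\frac{4\pi}3+\frac{10}y,\tag{12}$$

and that $\alpha(y)$ stays bounded when $y$ is bounded away from zero.

It remains to close the inequality. Fix $\delta>0$, and set $u=\varepsilon_\Lambda+\delta$ and $y=33u/8$. This $y$ is admissible in Eq. (10), because $3K+\frac{33}8V\le\frac{33}8(K+V)$. Since $y\ge33\delta/8$, a single large $\Lambda$ exceeds every $\alpha(y)$ that is needed.

By the Hellmann–Feynman theorem and concavity, $V/\gamma\to du/d\gamma$ wherever $u$ is differentiable. Equations (11) and (12) then read

$$\frac{du}{d\gamma}\ge\frac{4\pi}3\Big(1+\frac\ell u\Big),\qquad\text{that is,}\qquad\frac d{d\gamma}\Big[u-\ell\ln\Big(1+\frac u\ell\Big)\Big]\ge\frac{4\pi}3.$$

The bracket is nonnegative and increases with $u$. Integrating from $\gamma=0$ gives $u\ge\varepsilon_-$. Since $\varepsilon\ge u-\delta$ and $\delta$ is arbitrary, the lower bound in Eq. (3) follows.

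## IV. Results

### A. Accuracy of the Closed-Form Bounds

Inserting $\varepsilon_1=\varepsilon_-(5\gamma/4)$ and $\varepsilon_2=\varepsilon_+(\gamma)$ into Eq. (5) gives a window with no numerical input. It simplifies for $n\ge0.04$. There $\varepsilon_-(5\gamma/4)\ge\varepsilon_-(1/4)>1.88$, so the logarithmic term in Eq. (4) exceeds $5/6$. We may therefore take $\varepsilon_1=\frac56(1+2\pi\gamma)$. With

$$U(n)=n+2\pi n^{3/2},$$

Eq. (5) becomes

$$\boxed{\;\frac53\,U-T\sqrt{\frac{5\pi U}{18n}}\;\le\;\mu\;\le\;\frac{5\pi}4\,U+\frac{3\pi T^2}{8n}\;}\qquad(n\ge0.04),\tag{13}$$

where the lower bound again applies when positive.

At $T=0$ the two sides have the ratio $3\pi/4$. The exact $\mu$ thus differs from the midpoint $2.80\,U$ by less than 41% of that value, at all densities $n\ge0.04$. In this range $d\ln U/d\ln n\ge1.27$. A measured $\mu$ therefore confines the density to an interval whose ends have a ratio of at most $(3\pi/4)^{1/1.27}<2$.

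The bounds become exact in two limits. For $n\to0$ at fixed $T$, both sides of Eq. (6) approach $\mu_{BE}$.

For $n\to\infty$ we use the theorem of the preprint [7], which enters nowhere else. It states that, among planar configurations of unit density, the triangular lattice minimizes the energy per particle for every completely monotone function of the squared distance. Hence $\varepsilon\ge c_0\gamma$, where $c_0=4.446$ is the lattice energy for $r^{-3}$.

Conversely, confine each particle to a disk about a lattice site, with a diameter equal to a fraction $\theta$ of the lattice spacing. This gives $\varepsilon\le\mathrm{const}/\theta^2+c_0\gamma(1-\theta)^{-3}$. Thus $\varepsilon/\gamma\to c_0$, and Eq. (5) yields

$$\mu/n^{3/2}\to\tfrac52c_0=11.12\qquad\text{for }T=o(n^{5/4}).$$

The liquid formula of Ref. [2] gives $12.5$ in this limit.

### B. Comparison with the Three-Regime Formula

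In our units, Ref. [2] proposes

$$\mu=\mu_{BE}+\frac{2\pi n}{\ln^2\sqrt{2T}}+3.08\,n^{5/4}\qquad\text{(quantum gas)},$$

$$\mu=\mu_{BE}+12.5\,n^{3/2}+6.16\,n^{5/4}\qquad\text{(liquid)}.$$

At low temperature its main rule uses the first line for $n<1/12$. An alternative rule switches where the gas and liquid interaction energies cross.

Table I compares these values with Eq. (5) on the two isotherms of Ref. [2]. In the last column, $\varepsilon_1$ and $\varepsilon_2$ are taken from the fit of Ref. [3],

$$\varepsilon=9.218\exp\big(0.35999x+0.011225x^2-0.00036x^3-0.0000281x^4\big),\qquad x=\ln\gamma^2.$$

This fit reproduces the ground-state DMC data of that work within 0.025% for $1/256\le\gamma^2\le8$. The last column inherits the statistical and finite-size errors of those data. The closed-form column is unconditional.

**Table I.** Values of $\mu/n$. Parentheses give the result of the alternative switching rule where it differs.

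| $T$ | $n$ | Ref. [2] | Eqs. (3)–(5) | Midpoint | Eq. (5), DMC input |
|---|---|---|---|---|---|
| 0.02 | 0.04 | 3.80 (5.26) | 3.06–9.16 | 6.1 | 6.46–8.50 |
| 0.02 | 0.08 | 4.06 (6.81) | 4.47–11.0 | 7.7 | 8.63–10.1 |
| 0.02 | 0.5 | 14.0 | 9.93–21.4 | 15.7 | 16.7–18.1 |
| 0.02 | 2 | 25.0 | 18.0–38.9 | 28.4 | 28.1–29.8 |
| 0.6125 | 2 | 25.0 | 17.1–39.0 | 28.0 | 26.9–29.9 |

The closed-form bound alone excludes the quantum-gas value at $n=0.08$. It also excludes the quantum-gas formula at every density as $T\to0$. That formula then tends to $3.08\,n^{5/4}$. However, the left side of Eq. (4) is at most $\varepsilon_-^2/2\ell$, so Eq. (5) requires $\mu\ge4.92\,n^{5/4}$.

With DMC input, the windows have half-widths between 3% and 14%, and they need no finite-temperature simulation. The formula of Ref. [2] lies below all five, by 7% to 53% of the lower edge under its main rule. In every row, the closed-form midpoint is closer to the window than the result of either switching rule.

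Reference [2] reports good agreement with its own simulations in the liquid. Its pair integral is cut off at half the box size, which for $N=32$ omits $2.2\,n^{3/2}$ from the interaction energy of a dipole. This is comparable to the gap at $n=2$, but we have not established that it is the cause.

### C. Practical Density Calibration

The chemical potential is nondecreasing in $n$. If the upper bound at some density is below the measured $\mu$, the true density is larger. If the lower bound is above the measured $\mu$, the true density is smaller.

Table II applies this to the material parameters of Ref. [2]. As in that work, we assume point dipoles and identify the blueshift with $\mu$.

**Table II.** Densities compatible with a measured blueshift.

| System | $r_0$ | $E_0$ | $\mu$ | $T$ | Eqs. (3)–(5) | Eq. (5), DMC input |
|---|---|---|---|---|---|---|
| GaAs | 30.8 nm | 0.383 meV | 5 meV | 1 K | $(6.0\text{–}10.8)\times10^{10}\,\mathrm{cm^{-2}}$ | $(6.9\text{–}7.6)\times10^{10}\,\mathrm{cm^{-2}}$ |
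| TMD | 2.86 nm | 18.6 meV | 20 meV | 4 K | $(1.1\text{–}2.1)\times10^{12}\,\mathrm{cm^{-2}}$ | $(1.21\text{–}1.35)\times10^{12}\,\mathrm{cm^{-2}}$ |

## V. Conclusion

The chemical potential of the two-dimensional dipolar Bose fluid admits an analytical approximation with a proven error. The bounds need no phase boundaries and no fitted parameters. When the blueshift is much larger than $k_BT$, they determine the density within about a factor of two in closed form. With published ground-state energies, this narrows to about $\pm5\%$ in our examples.

The bounds are valid everywhere, but they are not tight everywhere. They are wide when $T$ is comparable to the interaction energy, and Eq. (6) does not resolve the second virial coefficient, which remains the better tool in the hot dilute gas. At very low density and temperature, the upper bound in Eq. (3) misses the logarithmic decrease of the coupling [6]. Any sharper bound on the single function $\varepsilon(\gamma)$ improves Eq. (5) directly.

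## Appendix A: Trial states and the thermal gas

**Upper bound in Eq. (3).** In complex coordinates, take the normalized symmetric function

$$\psi\propto\prod_{i<j}|z_i-z_j|\;e^{-\frac\pi2\sum_i|z_i|^2}.$$

Away from coinciding points, where $\psi^2$ vanishes quadratically, $\nabla_i^2\ln\psi=-2\pi$. Integration by parts gives

$$\langle\hat K\rangle=-\tfrac14\sum_i\langle\nabla_i^2\ln\psi\rangle=\frac{\pi N}2.$$

The density $\psi^2$ is that of the Slater determinant of the orbitals $z^je^{-\pi|z|^2/2}$ with $0\le j<N$. Let $\mathcal K$ be the kernel of the projection onto their span. The pair density is

$$\mathcal K(z,z)\Big[\mathcal K(w,w)-\frac{|\mathcal K(z,w)|^2}{\mathcal K(z,z)}\Big].$$

The bracket is the maximum of $|\chi(w)|^2$ over normalized $\chi$ in the span with $\chi(z)=0$. It therefore increases with $N$, and it is at most its limit $1-e^{-\pi|z-w|^2}$. Consequently

$$\frac{\langle\hat W\rangle}N\le\frac12\int\frac{1-e^{-\pi r^2}}{r^3}\,d^2r=\pi^2.$$

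The expected number of particles beyond the radius $(1+\delta)\sqrt{N/\pi}$ is exponentially small in $N$. A smooth cutoff there changes the energy per particle by $o(1)$. Letting $N\to\infty$ and then $\delta\to0$ proves $\varepsilon\le\pi/2+\pi^2\gamma$.

**Lower bound in Eq. (6).** The bound is trivial for $\mu\ge0$. For $\mu<0$, Ginibre's loop representation [15] writes the density as the ideal-gas sum over closed paths, with each path multiplied by an averaged Boltzmann factor of its interaction energy. For a repulsive potential this factor is at most one. The density is thus at most that of the ideal gas at the same $\mu$, which means $\mu\ge\mu_{BE}(n,T)$.

**Upper bound in Eq. (6).** The kernel of $e^{-H/T}$ is positive, so the Bose partition function is at least that of spinless fermions. We bound the fermionic free energy with the ideal Fermi state.

In two dimensions the ideal Fermi gas has chemical potential $\mu_{BE}+2\pi n$. Its free energy and energy per particle are therefore $f_0+\pi n$ and $u_0+\pi n$, where

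$$u_0=\frac Tx\int_0^x\beta(x')\,dx'\le T,\qquad\beta(x)=\frac x{e^x-1},\qquad x=\frac{2\pi n}T.$$

By Wick's theorem and $\int(1-\cos\mathbf q\cdot\mathbf r)\,r^{-3}d^2r=2\pi q$, its interaction energy per particle is

$$\pi n\,\langle|\mathbf k-\mathbf k'|\rangle\le2\pi n\sqrt{u_0+\pi n},$$

where $\mathbf k$ and $\mathbf k'$ are independent momenta drawn from the Fermi distribution. Hence $f\le f_0+\Delta$.

The specific heat per particle of the ideal Bose gas is $\frac2x\int_0^x\beta-\beta(x)$. This is at most one, because $\beta$ is convex and $\beta(0)=1$. With $s_0$ the ideal entropy per particle, it follows for $T'\ge T$ that

$$f_0(T')\ge f_0(T)-s_0\,(T'-T)-\frac{(T'-T)^2}{2T}.$$

We drop the interaction in the last term of Eq. (2), which then becomes $(a-2)f_0(T')$ with $T'=T(a-1)/(a-2)$. Using $2f_0+Ts_0=\mu_{BE}$, we obtain

$$\mu\le\mu_{BE}+a\Delta+\frac T{2(a-2)}.$$

The choice $a=\frac52+\sqrt{T/2\Delta}$ gives Eq. (6).

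## Appendix B: The structure-factor inequality

Here we prove Eq. (10). The potential (8) is smooth, so the ground state on the torus is unique, positive, smooth and translation invariant. For $\mathbf k\neq0$, define

$$\rho_{\mathbf k}=\sum_je^{i\mathbf k\cdot\mathbf r_j},\qquad m_p=\frac1N\big\langle\rho_{\mathbf k}^\dagger(H-E)^p\rho_{\mathbf k}\big\rangle,$$

where $H$ is now the softened Hamiltonian and $E$ is its ground-state energy. Then $m_0=S(\mathbf k)$ and $m_1=k^2/2$. The third moment is $m_3=\langle[J^\dagger,[H,J]]\rangle/2N$, with

$$J=[H,\rho_{\mathbf k}]=\sum_je^{i\mathbf k\cdot\mathbf r_j}\big(\mathbf k\cdot\mathbf p_j+k^2/2\big).$$

Evaluating the commutators [9] gives $m_3=\frac18k^4(k^2+4y_{\mathbf k})$, where

$$y_{\mathbf k}=3\big\langle(\hat{\mathbf k}\cdot\mathbf p_1)^2\big\rangle+\frac\gamma{Nk^2}\Big\langle\sum_{i\ne j}(1-\cos\mathbf k\cdot\mathbf r_{ij})\,(\hat{\mathbf k}\cdot\nabla)^2v(\mathbf r_{ij})\Big\rangle.\tag{B1}$$

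Hölder's inequality $m_1^3\le m_0^2m_3$, followed by convexity in $y_{\mathbf k}$, yields

$$S(\mathbf k)\ge\frac k{\sqrt{k^2+4y_{\mathbf k}}}\ge\frac k{\sqrt{k^2+4y}}-\frac{2k\,(y_{\mathbf k}-y)}{(k^2+4y)^{3/2}}.\tag{B2}$$

The Gaussian average of the first term on the right tends to $s(y/t)$. It therefore suffices to show that the mean of $y_{\mathbf k}$, taken with the radial weight

$$w(k)=k\,(k^2+4y)^{-3/2}e^{-k^2/4t},$$

is at most $3K+\frac{33}8V+o(1)$.

By the square symmetry of the momentum lattice, the first term of Eq. (B1) averages exactly to $3K$.

For the second term, the average of $(1-\cos\mathbf k\cdot\mathbf r)(\hat{\mathbf k}\cdot\nabla)^2v$ over the direction of $\mathbf k$ is

$$\tfrac12\big[1-J_0(kr)\big]\nabla^2v+\tfrac12J_2(kr)\,(v''-v'/r).\tag{B3}$$

Let $p(r)=(4/\sqrt\pi)\Lambda^{3/2}e^{-\Lambda r^2}$. Equation (8) gives $rv'=-3v+p$, and differentiating once more gives

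$$r^2\nabla^2v=9v-(3+2\Lambda r^2)\,p\le9v,$$

$$r^2(v''-v'/r)=15v-(5+2\Lambda r^2)\,p\le15v.$$

Also $v''-v'/r\ge0$, since this holds for each Gaussian in Eq. (8). Using $0\le1-J_0(x)\le x^2/4$ and $J_2(x)\le x^2/8$, we find that expression (B3) is at most

$$\Big(\frac98+\frac{15}{16}\Big)k^2v=\frac{33}{16}k^2v.$$

Summing over ordered pairs gives $\frac{33}8V$.

Finally, we justify replacing the sum over $\mathbf k$ by an integral. For $r\le R$, the Riemann sums converge uniformly in $\mathbf r$ and $v$ is bounded below, so the error is $o(1)\,v(r)$. For $r>R$, the second derivatives of $v$ are $O(v/R^2)$ and the Riemann sums of $w/k^2$ are bounded, so these pairs contribute $O(V/R^2)$. Letting $N\to\infty$ and then $R\to\infty$ completes the proof.

## Appendix C: Proof of Eq. (12)

**The range $y\le3/2$.** The function

$$\Phi(x)=\int_0^x\Big(1-\sqrt{\frac{x'}{x'+b}}\Big)dx'$$

is concave. Integration by parts and Jensen's inequality give

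$$1-s(b)=\int_0^\infty e^{-x}\Phi(x)\,dx\le\Phi(1)=1-\sqrt{1+b}+b\,\mathrm{arsinh}\,b^{-1/2}.$$

Substituting $t=yq^2$ and $\alpha=yQ^2$ in Eq. (11), we obtain

$$M\ge2\sqrt{\frac y\pi}\,\Big[\pi Q-y\int_0^Q\big(q^2-q\sqrt{1+q^2}+\mathrm{arsinh}\,q\big)\,dq\Big].$$

The integral equals

$$Q\,\mathrm{arsinh}\,Q+\frac{Q^3-(1+Q^2)^{3/2}}3-\sqrt{1+Q^2}+\frac43\;\le\;Q\,\mathrm{arsinh}\,Q-\frac32Q+\frac43.$$

Put $\xi=\pi/y>2$ and choose $Q=\sinh(\xi+\frac12)$. Then

$$yM\ge2\pi^2\,\xi^{-5/2}\Big[\sinh\big(\xi+\tfrac12\big)-\tfrac43\Big].$$

The derivative of the right side has the sign of $\xi\cosh(\xi+\frac12)-\frac52\sinh(\xi+\frac12)+\frac{10}3$. This is positive for $\xi\ge2$, because there

$$\big(\tfrac52-\xi\big)\sinh\big(\xi+\tfrac12\big)\le\tfrac14e^{5/2}<\tfrac{10}3.$$

The minimum is thus attained at $y=3/2$. Hence $yM\ge16.5>10+2\pi\ge10+4\pi y/3$, which is Eq. (12).

**The range $y\ge3/2$.** For any $\lambda>0$, Hölder's inequality gives

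$$\int_0^\infty x^{1/3}e^{-(2+\lambda)x/3}dx\le s(b)^{2/3}\Big[\int_0^\infty(x+b)\,e^{-\lambda x}dx\Big]^{1/3}.$$

Evaluating the integrals, we find

$$s(b)\ge\frac{c_\lambda}{\sqrt{1+\lambda b}},\qquad c_\lambda=\frac{9\lambda\,\Gamma(4/3)^{3/2}}{(2+\lambda)^2},$$

where $\Gamma(4/3)^{3/2}=0.843844$. With $z=\lambda y$, Eq. (11) then gives $M\ge\tilde M$, where

$$\tilde M=2\sqrt{\pi\alpha}-\frac{2\alpha^{3/2}}{3\sqrt\pi}+\frac{2c_\lambda}{3\sqrt\pi}\Big[(\alpha-2z)\sqrt{\alpha+z}+2z^{3/2}\Big].$$

The bracket equals $\frac32\int_0^\alpha t\,(t+\lambda y)^{-1/2}dt$, which is concave in $1/y$. The right side of Eq. (12) is linear in $1/y$. For fixed $\alpha$ and $\lambda$, it is therefore enough to check the two ends of an interval. Four intervals cover the range:

| $y$ | $\alpha$ | $\lambda$ | $\tilde M$ at the ends | $4\pi/3+10/y$ at the ends |
|---|---|---|---|---|
| 1.5 to 2.8 | 30 | 1.7 | 10.893, 7.811 | 10.855, 7.760 |
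| 2.8 to 5.5 | 14 | 1.25 | 7.887, 6.135 | 7.760, 6.007 |
| 5.5 to 22 | 7 | 1 | 6.112, 4.675 | 6.007, 4.643 |
| 22 to $\infty$ | $\pi$ | 1 | 4.668, $4\pi/3$ | 4.643, $4\pi/3$ |

This proves Eq. (12).
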